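\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\crn}{cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Mixed Gaussian limits for the immanants of a random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the limit laws of the normalized immanants $\Imm_\lambda(X)/\sqrt{n!}$, where $X$ is an $n\times n$ matrix of i.i.d.\ standardized entries with a finite fourth moment and $\lambda$ is an arbitrary partition of $n$. They are mixtures of Gaussian laws, given explicitly in terms of the long rows, the long columns and the number of corners of $\lambda$. In particular, a normalized immanant of a random sign matrix converges to the standard normal law if and only if the first row and the first column of $\lambda$ have length $o(n)$.
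\end{abstract}

\section{Introduction}

The immanant of an $n\times n$ matrix $X$ associated with a partition $\lambda$ of $n$ is
\[
\Imm_\lambda(X)=\sum_{\sigma\in\Sym_n}\chi_\lambda(\sigma)\prod_{i=1}^n X_{i\sigma(i)},
\]
where $\chi_\lambda$ is the irreducible character of the symmetric group $\Sym_n$ indexed by $\lambda$. The name is due to Littlewood and Richardson \cite{LR}. The diagram with one column gives the determinant, and the diagram with one row gives the permanent.

\medskip
Suppose that the $X_{ij}$ are independent copies of a real or complex random variable $\xi$ with
\begin{equation}\label{hyp}
E[\xi]=0,\qquad E[|\xi|^2]=1,\qquad \kappa:=E[|\xi|^4]<\infty .
\end{equation}
Then every immanant has mean zero and variance $n!$. Its distribution has been studied at length in the two extreme cases. The logarithm of $|\det X|$ is asymptotically normal, with a variance of order $\log n$. For Gaussian entries this follows from an exact product formula (see Goodman \cite{Go}). For general real entries it was proved by Nguyen and Vu \cite{NV} and, under \eqref{hyp}, by Bao, Pan and Zhou \cite{BPZ}. The permanent lacks the geometric structure used in these works. Tao and Vu \cite{TV} proved that for random signs it typically has size $n^{n/2+o(n)}$, and Hunter, Kwan and Sauermann \cite{HKS} showed that its atoms are exponentially small. For Gaussian entries, Koehler and Leung \cite{KL} recently obtained the anticoncentration conjectured by Aaronson and Arkhipov \cite{AA}.

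\medskip
Much less is known about the other partitions, for which the Laplace expansion no longer produces minors of the same kind. Low order moments have been computed for blocks of random unitary matrices \cite{ON}. For matrices with independent centered entries, we know of no published limit theorem for these immanants, nor of a result deciding when $\sqrt{n!}$ is their true order of magnitude.

\medskip
The purpose of this paper is to determine the limit law of $\Imm_\lambda(X)/\sqrt{n!}$ along every sequence of partitions. It turns out that $\sqrt{n!}$ is the right scale exactly when $\lambda$ keeps a positive proportion of its boxes outside the first row and outside the first column. The limit is then a Gaussian variable with a random variance.

\medskip
Some notation is needed to describe this variance. Put $\tau=|E[\xi^2]|$. We assume that either $\xi$ is real or $\tau<1$; any other $\xi$ becomes real after a rotation. We denote by $\eta$ a standard real Gaussian variable in the first case, and a circular complex Gaussian variable with $E[|\eta|^2]=1$ in the second. The \emph{Thoma simplex} $\Omega$ is the set of pairs $\omega=(\alpha,\beta)$ of nonincreasing nonnegative sequences with $\sum_i(\alpha_i+\beta_i)\le1$. For $k\ge2$ we set
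\[
p_k(\omega)=\sum_i\alpha_i^k+(-1)^{k-1}\sum_i\beta_i^k .
\]
Let $\lambda'$ be the conjugate of $\lambda$, and let $\crn(\lambda)\le\sqrt{2n}$ be the number of corners of $\lambda$, that is, of its distinct parts. We consider partitions $\lambda=\lambda(n)$ of $n$ such that
\begin{equation}\label{param}
\frac{\lambda_i}{n}\to\alpha_i,\qquad \frac{\lambda'_i}{n}\to\beta_i\qquad(i\ge1),\qquad\frac{\crn(\lambda)}{\sqrt n}\to\theta .
\end{equation}
Here and below $n$ may run through a subsequence. Every sequence of partitions has a subsequence that satisfies \eqref{param}, so the following theorem lists all the possible limits.

\begin{thm}\label{main}
Assume \eqref{hyp} and \eqref{param}. If $\max(\alpha_1,\beta_1)<1$, then
\[
\frac{\Imm_\lambda(X)}{\sqrt{n!}}\stackrel{\mathcal L}{\longrightarrow}S\eta,
\qquad
S^2=e^{\sqrt v\,N-v/2}\int_0^\infty e^{atN'-a^2t^2/2}\,e^{-t}\,dt,
\]
where $N$ and $N'$ are standard normal, the variables $N,N',\eta$ are independent, and
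\[
v=\kappa-1+\sum_{k=2}^\infty\frac{1+\tau^{2k}}{k}\,p_k(\omega)^2,\qquad a=\theta\sqrt{\kappa-1}.
\]
If $\max(\alpha_1,\beta_1)=1$, then $\Imm_\lambda(X)/\sqrt{n!}$ converges to zero in probability.
\end{thm}

\begin{cor}\label{coro}
{\rm(a)} For every $\varepsilon>0$,
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \max_{\lambda:\ \lambda_1,\lambda_1'\le(1-\varepsilon)n}\ \sup_{z\in\mathbb C}\
P\big(|\Imm_\lambda(X)-z|\le\delta\sqrt{n!}\big)=0 .
\]
{\rm(b)} If $\xi$ is uniform on $\{-1,1\}$, then $\Imm_\lambda(X)/\sqrt{n!}$ converges in law to $N(0,1)$ if and only if $\max(\lambda_1,\lambda_1')=o(n)$.
\end{cor}

We prove a more general statement for class functions, Theorem \ref{general}, which also covers the Hamiltonian cycle polynomial. In the degenerate case $\max(\alpha_1,\beta_1)=1$ we do not obtain a finer normalization. In particular, we do not address the conjectured log-normal behavior of the permanent itself (see \cite{Ri}).

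\medskip
As in the limit theorems on the Wiener space of Nualart and Peccati \cite{NP} and of Nourdin, Nualart and Peccati \cite{NNP}, we reduce the problem to the convergence of a random variance, which is controlled by contractions of the kernel. We identify this variance by the small subgraph conditioning method of Robinson and Wormald \cite{RW} and Janson \cite{J95}; sums over cycles lead to log-normal limits in the same way in \cite{ALR,J94}. The main difficulty is that our polynomials have degree $n$, so that contractions of all orders have to be summed. We show that they decay rapidly because invariance under conjugation forces their eigenvalues to have large multiplicity. The use of multiplicities to bound eigenvalues is familiar from Sarnak and Xue \cite{SX} and Gowers \cite{Gw}.

\medskip
Section 2 collects the facts on characters that we need, states Theorem \ref{general}, and proves the contraction estimates. Section 3 contains the proof of Theorem \ref{main} and ends with two examples. A lemma on sums over cycles is left to the Appendix.

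\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $(n)_d=n(n-1)\cdots(n-d+1)$. For $D\subset[n]$, the group $\Sym_D$ of permutations of $D$ is regarded as a subgroup of $\Sym_n$. A permutation $\sigma$ has $c_\ell(\sigma)$ cycles of length $\ell$ and $\cyc(\sigma)$ cycles in all; for $\sigma\in\Sym_D$ these are counted in $D$. Symbols such as $E_\sigma$ denote uniform averages. The letters $C,c$ denote positive constants that do not depend on $n$ and may change from line to line, and $n$ is always assumed to be large.

\subsection{Characters of the symmetric group}

We refer to \cite{Sa} for the classical theory. For real functions on $\Sym_n$, put $\langle f,g\rangle=E_\sigma[f(\sigma)g(\sigma)]$ and $R_\pi f(\sigma)=f(\sigma\pi)$. The characters $\chi_\lambda$ form an orthonormal basis of the class functions. Let $\widehat\chi_\lambda=\chi_\lambda/\dim\lambda$. For every class function $g$,
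\begin{equation}\label{mult}
\langle g,R_\pi\chi_\lambda\rangle=\widehat\chi_\lambda(\pi)\langle g,\chi_\lambda\rangle .
\end{equation}
The value of $\widehat\chi_\lambda$ at a transposition is $y_\lambda=\binom n2^{-1}\sum_i\big[\binom{\lambda_i}2-\binom{\lambda_i'}2\big]$. Since $\sum_i\binom{\lambda_i'}2\le\binom{n-\lambda_1+1}2$ and $y_{\lambda'}=-y_\lambda$, we have
\begin{equation}\label{transp}
|y_\lambda|\ge\frac{2\max(\lambda_1,\lambda_1')-n-1}{n-1}.
\end{equation}
For a finitely supported permutation $\pi$, let $p_\pi=\prod_{k\ge2}p_k^{c_k(\pi)}$. Part (a) of the next proposition is due to Vershik and Kerov \cite{VK}, and part (b) to Roichman \cite{Ro}.

\begin{prop}\label{cited}
{\rm(a)} If $\lambda_i/n\to\alpha_i$ and $\lambda_i'/n\to\beta_i$ for all $i$, then $\widehat\chi_\lambda(\pi)\to p_\pi(\alpha,\beta)$ for every fixed $\pi$.

{\rm(b)} There are absolute constants $b>0$ and $0<q<1$ such that, for $n\ge5$, all partitions $\lambda$ of $n$ and all $\pi\in\Sym_n$,
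\[
|\widehat\chi_\lambda(\pi)|\le\max(\lambda_1/n,\lambda_1'/n,q)^{b|\supp\pi|}.
\]
\end{prop}

A uniform permutation has $i$ fixed points with probability at most $1/i!$. Hence (b) implies, for $\lambda_1,\lambda_1'\le(1-\varepsilon)n$ and with constants depending only on $\varepsilon$,
\begin{equation}\label{roich}
E_{\pi\in\Sym_j}[\widehat\chi_\lambda(\pi)^2]\le Ce^{-cj}\quad(j\le n),\qquad \dim\lambda\ge ce^{cn}.
\end{equation}
The second inequality is the case $j=n$ of the first.

\subsection{Profiles of class functions}

For a real function $f$ on $\Sym_n$, define
\[
F(f)=\frac1{\sqrt{n!}}\sum_\sigma f(\sigma)\prod_{i=1}^nX_{i\sigma(i)},\qquad\text{so that}\quad E[|F(f)|^2]=\|f\|^2 .
\]
Let $\mu$ be a finite Borel measure on $[0,\infty)\times\Omega$. We say that a sequence of real class functions $f_n$ on $\Sym_n$ has \emph{profile} $\mu$ if
\begin{equation}\label{profile}
\big\langle w(c_1/\sqrt n)f_n,\,R_\pi f_n\big\rangle\to\int w(t)\,p_\pi(\omega)\,d\mu(t,\omega)
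\end{equation}
for every fixed $\pi$ and every bounded Lipschitz function $w$. In particular, $\|f_n\|$ is then bounded. We will also use the condition
\begin{equation}\label{fewcyc}
\big\|f_n\one_{\{\cyc>n^{5/9}\}}\big\|\to0 .
\end{equation}

\begin{lemma}\label{charprofile}
Under \eqref{param}, the sequence $\chi_\lambda$ satisfies \eqref{fewcyc}. Its profile is the law of $(\theta\mathcal E,\omega)$, where $\mathcal E$ is an exponential variable with mean one.
\end{lemma}

\begin{proof}
Let $E^\lambda$ be the expectation for the probability $\chi_\lambda^2/n!$ on $\Sym_n$. Then $E^\lambda[\ell c_\ell]$ is the average of $\chi_\lambda^2$ over the permutations that contain a given $\ell$-cycle. By the Murnaghan--Nakayama rule and orthogonality on $\Sym_{n-\ell}$, it equals the number $s$ of boxes of $\lambda$ with hook length $\ell$. These boxes lie in distinct rows and in distinct columns, so $s(s+1)/2\le n$. Therefore $E^\lambda[\cyc]\le\sqrt{2n}\,(1+\log n)$, and \eqref{fewcyc} follows from Markov's inequality.

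Similarly, $E^\lambda[(c_1)_k]$ is the average of $\chi_\lambda^2$ over $\Sym_{n-k}$. By the branching rule it equals $\sum_\nu m_\nu^2$, where $m_\nu\le k!$ is the number of ways to reach $\nu$ from $\lambda$ by removing $k$ corners in succession. Each removal increases the number of corners by at most one, and $k$ distinct corners of $\lambda$ can be removed in any order. Thus
\[
k!\,(\crn(\lambda))_k\le E^\lambda[(c_1)_k]\le k!\,(\crn(\lambda)+k)^k .
\]
By the method of moments, $c_1/\sqrt n$ converges in law to $\theta\mathcal E$. Now \eqref{mult} and Proposition \ref{cited}(a) give \eqref{profile}.
\end{proof}

Let $\mathcal K$ be the average of $R_\pi$ over all transpositions $\pi$. This is a self-adjoint contraction that commutes with every $R_\pi$, and $\mathcal K\chi_\lambda=y_\lambda\chi_\lambda$.

\begin{lemma}\label{calculus}
Suppose that $f_n$ has profile $\mu$. If $w$ is bounded and Lipschitz, then $w(c_1/\sqrt n)f_n$ has profile $w(t)^2\mu$. If $u$ is continuous on $[-1,1]$, then $u(\mathcal K)f_n$ has profile $u(p_2)^2\mu$.
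\end{lemma}

\begin{proof}
We have $|c_1(\sigma\pi)-c_1(\sigma)|\le|\supp\pi|$. Hence the operator $W$ of multiplication by $w(c_1/\sqrt n)$ commutes with a fixed $R_\pi$, and with $\mathcal K$, up to an operator of norm $O(n^{-1/2})$. This proves the first assertion. It also gives
\[
\langle W\mathcal K^if_n,R_\pi\mathcal K^jf_n\rangle=\langle Wf_n,R_\pi\mathcal K^{i+j}f_n\rangle+o(1).
\]
With probability $1-O(1/n)$, $i+j$ random transpositions are disjoint from each other and from $\supp\pi$. Since $\langle Wf_n,R_{\pi'}f_n\rangle$ depends only on the cycle type of $\pi'$, the right-hand side converges to $\int w\,p_\pi\,p_2^{i+j}\,d\mu$. The second assertion follows by polynomial approximation.
\end{proof}

We now attach a random variance to a profile. For $z=(t,\omega)$, put $p_0(z)=t$, $p_1(z)=1$ and $p_k(z)=p_k(\omega)$ for $k\ge2$. Notice that
\begin{equation}\label{pk}
|p_k|\le\max(\alpha_1,\beta_1)^{k-1}\quad(k\ge2),\qquad |p_2|\ge2\max(\alpha_1,\beta_1)-1 .
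\end{equation}
Let $\partial$ be the set of points $z$ with $\alpha_1=1$ or $\beta_1=1$. On $\partial$ we have $|p_k|=1$ for all $k\ge1$. Given $0<x\le1$, set
\begin{equation}\label{vk}
v_0=v_1=x(\kappa-1),\qquad v_k=x^k(1+\tau^{2k})/k\quad(k\ge2).
\end{equation}
With independent standard normal variables $N_0,N_1,\dots$, define
\[
M_x(z)=\exp\Big(\sum_{k\ge0}\big[\sqrt{v_k}\,p_k(z)N_k-\tfrac12v_kp_k(z)^2\big]\Big),\qquad S_x^2(\mu)=\int M_x\,d\mu ,
\]
with the convention that $M_1=0$ on $\partial$. In all other cases the series converges geometrically and $E[M_x(z)]=1$.

\begin{thm}\label{general}
Assume \eqref{hyp}. If the real class functions $f_n$ have profile $\mu$ and satisfy \eqref{fewcyc}, then $F(f_n)$ converges in law to $S_1(\mu)\eta$, where $\eta$ is independent of the $N_k$.
\end{thm}

\subsection{Contraction estimates}

A sequence $f=f_n$ with profile $\mu$ is called \emph{regular} if, for some constant $M$, it vanishes outside the set
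\[
\{c_1\le M\sqrt n,\ \cyc\le2n^{5/9}\}.
\]
Its profile is then carried by $\{t\le M\}$. It is called \emph{separated} if there is $\varepsilon>0$ such that $\mu$ is carried by $\{\alpha_1,\beta_1\le1-\varepsilon\}$ and
\begin{equation}\label{sep}
\sum_{\lambda:\ \max(\lambda_1,\lambda_1')>(1-\varepsilon)n}\langle f,\chi_\lambda\rangle^2\le C\exp(-cn^{2/5}).
\end{equation}

Let $D\subset[n]$ have $d$ elements. For an injection $\varphi:D\to[n]$ and $\pi\in\Sym_D$, we define the contraction
\[
g(\varphi,\pi)=E_\sigma\big[f(\sigma)f(\sigma\pi)\,\big|\,\sigma|_D=\varphi\big],\qquad h(\varphi)=g(\varphi,\mathrm{id}).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{gh}
g(\varphi,\pi)^2\le h(\varphi)h(\varphi\pi).
\end{equation}
For an integer $q\ge1$, put
\[
T_d(q)=E_{\varphi,\pi}\big[q^{\cyc(\pi)}g(\varphi,\pi)^2\big].
\]
Because $f$ is a class function, this depends on $D$ only through $d$.

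We begin with the case where $d$ is fixed. We call $\varphi$ \emph{tame} if $\varphi(D)\cap D$ is exactly the set of fixed points of $\varphi$. If $\varphi$ is tame with fixed set $I$, then $\varphi\pi$ is tame if and only if $\pi$ fixes every point of $I$.

\begin{lemma}\label{local}
Let $f$ be regular with profile $\mu$, and let $d$ be fixed.

{\rm(a)} $E_\varphi[h(\varphi)^2]\le C$ and $E_\varphi[h(\varphi)^2\one_{\{\varphi\text{ is not tame}\}}]\to0$.

{\rm(b)} If $\varphi$ is tame with fixed set $I$ and $\pi$ fixes every point of $I$, then
\[
g(\varphi,\pi)=n^{|I|/2}\Big(\int t^{|I|}p_\pi\,d\mu+o(1)\Big).
\]
\end{lemma}

\begin{proof}
Suppose that the graph with edges $i\to\varphi(i)$ consists of $|I|$ loops, $s$ longer cycles and $e$ open paths. It then has $d+e$ vertices. If $f(\sigma_0)\ne0$, it has at most $Cn^{e+|I|/2+5s/9}$ embeddings into the graph of $\sigma_0$. A uniform conjugate of $\sigma_0$ extends $\varphi$ with probability equal to the number of embeddings divided by $(n)_{d+e}$. Put $r=|\varphi(D)\cap D|\ge|I|+2s$. We obtain
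\[
h(\varphi)^2\le Cn^{|I|+10s/9}\le Cn^{\,r-\frac49(r-|I|)} .
\]
A given value of $r$ has probability $O(n^{-r})$, and $r>|I|$ unless $\varphi$ is tame. This proves (a).

For (b), let $i=|I|$. The tame maps with fixed set $I$ are conjugate under $\Sym_{[n]\setminus D}$, so $g(\cdot,\pi)$ takes a single value $g_I$ on them. They form a proportion $(1+o(1))n^{-i}$ of all the injections. Any other injection that fixes the points of $I$ has $r>i$, and $|g|\le Cn^{r/2}$ by \eqref{gh}. Therefore
\[
(1+o(1))n^{-i}g_I=E_\sigma\big[f(\sigma)f(\sigma\pi)\one_{\{\sigma|_I=\mathrm{id}\}}\big]+O(n^{-(i+1)/2}).
\]
The expectation is the same for all sets $I\subset[n]\setminus\supp\pi$ of size $i$. Averaging over these sets replaces the indicator by $n^{-i/2}\big((c_1(\sigma)/\sqrt n)^i+o(1)\big)$, uniformly on the support of $f$. We conclude by \eqref{profile} with $w(t)=\min(t,M)^i$.
\end{proof}

The next two lemmas are uniform in $d$.

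\begin{lemma}\label{crude}
If $f$ is regular and $q$ is fixed, then $T_d(q)\le C(d+1)^{q(q+1)}$ for $0\le d\le n$.
\end{lemma}

\begin{proof}
By homogeneity we may suppose that $\|f\|=1$. Let $\sigma,\sigma'$ be independent with law $f^2/n!$. The probability that $\sigma^{-1}\sigma'$ agrees with $\pi$ on $D$ is $E_\varphi[h(\varphi)h(\varphi\pi)]/(n)_d$. By \eqref{gh} and invariance under conjugation, $T_d(q)$ is thus at most the expected number of colorings $[n]\to\{0,\dots,q\}$ that have exactly $d$ nonzero values and are invariant under $\sigma^{-1}\sigma'$. Young's rule gives
\[
T_d(q)\le\sum_\nu K_\nu\,E[\chi_\nu(\sigma^{-1}\sigma')]=\sum_\nu K_\nu\frac{(E[\chi_\nu(\sigma)])^2}{\dim\nu},
\]
where $K_\nu$ counts the semistandard tableaux of shape $\nu$ with entries in $\{0,\dots,q\}$ and $n-d$ zeros. Such a tableau has at most $q+1$ rows, and is determined by the number of times each nonzero entry occurs in each row. So $\sum_\nu K_\nu\le(d+1)^{q(q+1)}$. It remains to show that $\chi_\nu(\sigma)^2\le C\dim\nu$ when $f(\sigma)\neq0$ and $\nu$ has at most $q+1$ rows.

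Let $s=n-\nu_1$. The case $s=0$ is trivial. By the determinantal formula, $\chi_\nu(\sigma)$ is a signed sum of at most $(q+1)!$ terms, each of which counts some $\sigma$-invariant colorings with at most $s$ nonzero values. Hence, for $0<y\le1$,
\[
|\chi_\nu(\sigma)|\le(q+1)!\,y^{-s}\prod_\ell(1+qy^\ell)^{c_\ell(\sigma)}\le Cy^{-s}\exp\big(qM\sqrt n\,y+2qn^{5/9}y^2\big).
\]
If $s>n/4$, take $y=1$ and use $\dim\nu\ge ce^{cn}$ from \eqref{roich}. If $1\le s\le n/4$, take $y=2\sqrt{s/n}$. Counting the standard tableaux whose first row starts with $1,\dots,s$, we see that $\dim\nu\ge\binom{n-s}s\ge(n/2s)^s$. Thus
\[
\frac{\chi_\nu(\sigma)^2}{\dim\nu}\le C2^{-s}\exp\big(4qM\sqrt s+16qn^{-4/9}s\big)\le C .\qedhere
\]
\end{proof}

\begin{lemma}\label{decay}
If $f$ is regular and separated, then for $0\le d\le n$,
\[
T_d(1)\le C\exp\big(-c\min(d,n-d,n^{1/4})\big).
\]
\end{lemma}

\begin{proof}
Fix $A\subset[n]$ of size $d$. For a set $B$ of the same size, we identify the permutations satisfying $\sigma A=B$ with the pairs of bijections $\varphi:A\to B$ and $\psi:A^c\to B^c$. Let $\rho_B$ be the positive semidefinite operator with kernel $E_\psi[f(\varphi,\psi)f(\varphi',\psi)]$ on the functions of $\varphi$, endowed with the uniform probability. Then
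\[
T_d(1)=E_B[\tr\rho_B^2],\qquad h_B:=\tr\rho_B=E_\sigma[f^2\mid\sigma A=B].
\]
Exchanging the roles of $\varphi$ and $\psi$ does not change $\tr\rho_B^2$. So $T_d(1)=T_{n-d}(1)$, and we may assume that $1\le d\le n/2$.

For $J\subset[n]$ of size $j$, let $P_{J,\nu}=\dim\nu\;E_{\pi\in\Sym_J}[\chi_\nu(\pi)R_\pi]$, where $\nu$ is a partition of $j$, be the isotypic projections for the right action of $\Sym_J$. Define
\[
\Delta_J=\sum_\nu\frac{P_{J,\nu}}{\dim\nu},\qquad \Phi_J=(\Delta_J^{1/2}f)^2,\qquad e_j=E_\sigma[\Phi_J]=\langle f,\Delta_Jf\rangle .
\]
By \eqref{mult}, $e_j=\sum_\lambda\langle f,\chi_\lambda\rangle^2\langle\chi_\lambda,\Delta_J\chi_\lambda\rangle$, and
\[
\langle\chi_\lambda,\Delta_J\chi_\lambda\rangle=E_{\pi\in\Sym_J}\Big[\widehat\chi_\lambda(\pi)\sum_\nu\chi_\nu(\pi)\Big]\le1 .
\]
There are at most $e^{3\sqrt j}$ partitions of $j$. The Cauchy--Schwarz inequality, \eqref{roich} and \eqref{sep} therefore yield
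\begin{equation}\label{ej}
e_j\le C\exp\big(-c\min(j,n^{2/5})\big).
\end{equation}

Now let $J\subset A\setminus B$ and $\pi\in\Sym_J$. The identity $f(\sigma\pi)=f(\pi\sigma)$ reads $f(\varphi\pi,\psi)=f(\varphi,\pi\psi)$. It follows that $\rho_B$ commutes with the right action of $\Sym_J$. Each eigenvalue of $\rho_B$ on the range of $P_{J,\nu}$ then has multiplicity at least $\dim\nu$, so it is at most $h_B/\dim\nu$. This gives the basic inequality
\begin{equation}\label{basic}
\tr\rho_B^2\le h_B\tr(\Delta_J\rho_B)=h_B\,E_\sigma[\Phi_J\mid\sigma A=B],\qquad J\subset A\setminus B .
\end{equation}
Write $r=|A\cap B|$ and $b=d-r$. For uniform $B$, the law of $r$ is $Q_r=\binom dr\binom{n-d}b/\binom nd$. By conjugation, $h_B$ depends only on $r$, so that
\begin{equation}\label{sr}
h_B=s_r/Q_r,\qquad s_r:=E_\sigma\big[f^2\one_{\{|A\cap\sigma A|=r\}}\big].
\end{equation}
We distinguish two cases.

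\medskip\noindent\emph{Case 1.} Suppose that $d\le n^{7/12}$. We apply \eqref{basic} with $J=A\setminus B$. Its right-hand side again depends only on $r$, and we get
\[
T_d(1)\le\sum_{r=0}^d\frac{s_rs_r'}{Q_r},\qquad s_r':=E_\sigma\big[\Phi_{A\setminus\sigma A}(\sigma)\one_{\{|A\cap\sigma A|=r\}}\big].
\]
The numbers $s_r$ and $s_r'$ do not depend on $A$, so we may average them over $A$. To do this, fix a set $J$ of size $b$ and a permutation $\sigma$ with $f(\sigma)\ne0$ or $\Phi_J(\sigma)\neq0$. Outside $J$, the permutation $\sigma$ agrees with some $\sigma_0$ in the support of $f$. A set $A$ with $A\setminus\sigma A=J$ is a disjoint union of $b$ arcs $\{i,\sigma(i),\dots,\sigma^{l_i}(i)\}$, $i\in J$, and of some cycles of $\sigma$ that avoid $J$. The latter are cycles of $\sigma_0$. The number of such sets of size $d$ is thus at most the coefficient of $y^r$ in
\[
(1-y)^{-b}\prod_\ell(1+y^\ell)^{c_\ell(\sigma_0)} .
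\]
Evaluating at $y=2\sqrt{r/n}\le1/2$, we bound this coefficient by
\[
\Lambda_r:=(n/4r)^{r/2}\exp\big(4d\sqrt{r/n}+2M\sqrt r+8n^{-4/9}r\big),\qquad\Lambda_0:=1 .
\]
Consequently $s_r\le C\Lambda_r\binom nb/\binom nd$ and $s_r'\le e_b\Lambda_r\binom nb/\binom nd$. Moreover,
\[
\frac{\binom nb^2}{\binom nd^2Q_r}=\frac{r!\,(n)_b^2}{(n)_{d+b}}\le r!\,n^{-r}e^{8d^2/n}.
\]
Combining these bounds, we find
\[
T_d(1)\le C\exp\big(16d^{3/2}n^{-1/2}\big)\sum_{r=0}^d2^{-r}e_{d-r}.
\]
Since $d^{3/2}n^{-1/2}=o(\min(d,n^{2/5}))$ uniformly for $d\le n^{7/12}$, the result follows from \eqref{ej}.

\medskip\noindent\emph{Case 2.} Suppose that $n^{7/12}<d\le n/2$. We first estimate $h_B$. Let $\bar r=d^2/n$. The stochastic matrix
\[
Y=\begin{pmatrix}r/d&b/d\\ b/(n-d)&1-b/(n-d)\end{pmatrix}
\]
has eigenvalues $1$ and $\zeta=n(r-\bar r)/(d(n-d))$. Fix $\sigma$, and give each coloring $\iota:[n]\to\{1,2\}$ the weight $\prod_iY_{\iota(i)\iota(\sigma(i))}$. The total weight is $\prod_\ell(1+\zeta^\ell)^{c_\ell(\sigma)}\le e^{|\zeta|\cyc(\sigma)}$. All the colorings for which $A=\iota^{-1}(1)$ satisfies $|A|=d$ and $|A\cap\sigma A|=r$ have the same weight $W_r$. The number $\binom dr\binom{n-d}bW_r$ is a product of two binomial probabilities, each taken at its mode, so it is at least $(n+1)^{-2}$. Averaging $s_r$ over $A$ in \eqref{sr}, we obtain
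\[
h_B\le Cn^2\exp\big(4n^{5/9}|r-\bar r|/d\big).
\]
By Hoeffding's comparison with the binomial law \cite{Ho}, $E_B[e^{s(r-\bar r)}]\le e^{s^2\bar r}$ for $|s|\le1$. With $s=\pm12n^{5/9}/d$ this gives
\begin{equation}\label{h3}
E_B[h_B^3]\le\exp(Cn^{1/9}).
\end{equation}
Put $\vartheta_B=\tr\rho_B^2/h_B\le h_B$, with $\vartheta_B=0$ if $h_B=0$. Then
\[
T_d(1)=E_B[h_B\vartheta_B]\le E_B[h_B^3]^{1/2}E_B[\vartheta_B]^{1/2},
\]
so it suffices to prove that $E_B[\vartheta_B]\le C\exp(-cn^{1/4})$.

Let $b_0=\lceil(1-n^{-1/8})(d-\bar r)\rceil$. By Hoeffding's inequality, the event $\{b<b_0\}$ has probability at most $\exp(-n^{1/3}/2)$. Its contribution is acceptable, by \eqref{h3} and H\"older's inequality. When $b\ge b_0$, we average \eqref{basic} over the sets $J\subset A\setminus B$ of size $j=\lfloor n^{1/4}\rfloor$. This yields
\[
E_B[\vartheta_B\one_{\{b\ge b_0\}}]\le\binom{b_0}j^{-1}\sum_{J\subset A,\ |J|=j}E_\sigma\big[\Phi_J(\sigma)\one_{\{\sigma^{-1}J\cap A=\emptyset\}}\big].
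\]
The function $\Phi_J$ is invariant under conjugation by $\Sym_{[n]\setminus J}$. In each term we may therefore replace $A$ by a uniform set of size $d$ containing $J$. Such a set avoids $\sigma^{-1}J$ with probability at most $(n-d)_j/(n-j)_j$. Since $d-\bar r=d(n-d)/n$, the right-hand side is at most
\[
\frac{(d)_j\,(n-d)_j}{(b_0)_j\,(n-j)_j}\,e_j=(1+o(1))^je_j .
\]
In view of \eqref{ej}, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{charprofile}, Theorem \ref{main} is the case $f_n=\chi_\lambda$ of Theorem \ref{general}. Indeed, in $M_1$ the term $k=0$ produces the integral in $t$, and the terms $k\ge1$ produce the log-normal factor. We prove Theorem \ref{general} in five steps.

In the first four steps, $f=f_n$ is a regular sequence with profile $\mu$, and $F=F(f)$. Let $V_m$ be the conditional expectation of $|F|^2$ given the first $m$ rows of $X$. We treat two situations at the same time:
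\begin{itemize}
\item[(I)] $0<x<1$ and $m=\lfloor xn\rfloor$;
\item[(II)] $x=1$, $m=n-1$, and $f$ is separated.
\end{itemize}
In both of them, by \eqref{pk},
\begin{equation}\label{S4}
E[S_x^4(\mu)]=\iint\exp\Big(\sum_{k\ge0}v_kp_k(z)p_k(z')\Big)d\mu(z)\,d\mu(z')<\infty .
\end{equation}

\medskip\noindent{\it Step 1.}\quad We expand $E[V_m^2]$ as a sum over four permutations $\sigma_1,\dots,\sigma_4$. With $\gamma=\kappa-2-\tau^2$ and $j_s=\sigma_s(i)$, a row $i\le m$ contributes the factor
\[
E[X_{ij_1}\overline X_{ij_2}X_{ij_3}\overline X_{ij_4}]
=\delta_{j_1j_2}\delta_{j_3j_4}+\delta_{j_1j_4}\delta_{j_2j_3}+\tau^2\delta_{j_1j_3}\delta_{j_2j_4}+\gamma\,\delta_{j_1j_2}\delta_{j_2j_3}\delta_{j_3j_4}.
\]
A row $i>m$ contributes only the first term. Choosing one term in each row divides $[n]$ into sets $A_1,\dots,A_4$, with sizes $\bk=(k_1,\dots,k_4)$.

The resulting constraints force the four permutations to have the same image on each $A_s$. For instance, let $i\in A_1$, and define $i'$ by $\sigma_1(i')=\sigma_3(i)=\sigma_4(i)$. If $i'\notin A_1$, then $\sigma_1(i')$ equals $\sigma_3(i')$ or $\sigma_4(i')$, which contradicts injectivity. The sets $A_2$ and $A_3$ are treated in the same way. So the admissible quadruples are exactly
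\[
(\sigma,\ \sigma\pi_2\pi_3,\ \sigma\pi_1\pi_2,\ \sigma\pi_1\pi_3),\qquad\sigma\in\Sym_n,\quad\pi_s\in\Sym_{A_s}.
\]
Let $\Gamma(\bk)$ be the average of $f(\sigma_1)f(\sigma_2)f(\sigma_3)f(\sigma_4)$ over these $n!\,k_1!\,k_2!\,k_3!$ quadruples. It is symmetric in $k_1,k_2,k_3$. Put $D=[n]\setminus A_1$ and $d=n-k_1$. Among the partitions with sizes $\bk$, the proportion with $D\subset[m]$ is $(m)_d/(n)_d$. Therefore
\begin{equation}\label{V2}
E[V_m^2]=\sum_{\bk}\frac{(m)_d}{(n)_d}\,\frac{\tau^{2k_3}\gamma^{k_4}}{k_4!}\,\Gamma(\bk).
\end{equation}

Given $\varphi=\sigma|_D$, the permutations $\sigma$ and $\sigma\pi_1$ are independent uniform extensions of $\varphi$. Hence
\begin{equation}\label{Gamma}
\Gamma(\bk)=E_{\varphi,\pi_2,\pi_3}\big[g(\varphi,\pi_2\pi_3)\,g(\varphi\pi_2,\pi_2^{-1}\pi_3)\big].
\end{equation}
The two factors have the same law, so $|\Gamma(\bk)|\le E[g(\varphi,\pi_2\pi_3)^2]$. Fix an integer $L\ge1+|\gamma|$, and put $G(\bk)=L^{k_4}|\Gamma(\bk)|/k_4!$. To write a given $\pi\in\Sym_D$ as $\pi_2\pi_3$, we assign each of its cycles to $A_2$ or $A_3$, or possibly to $A_4$ if it is a fixed point. This shows that
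\begin{equation}\label{GT}
\sum_{\bk:\ k_1=n-d}G(\bk)\le\frac1{d!}\sum_{D=A_2\sqcup A_3\sqcup A_4}L^{|A_4|}\sum_{\pi\in\Sym_{A_2}\times\Sym_{A_3}}E_\varphi[g(\varphi,\pi)^2]\le T_d(2+L).
\end{equation}

Suppose now that $f$ is separated. If $k_4\le n/2$, then $\max(k_1,k_2,k_3)\ge n/6$. For $k_4>n/2$ we can use \eqref{GT} with $2L$ in place of $L$. By the symmetry of $\Gamma$, for every $K\ge0$ we obtain
\begin{align}
\sum_{\bk:\ \max(k_1,k_2,k_3)\le n-K}G(\bk)&\le3\sum_{K\le d\le5n/6}T_d(2+L)+2^{-n/2}\sum_{d=0}^nT_d(2+2L)\notag\\
&\le Ce^{-cK}+o(1).\label{tail}
\end{align}
The last inequality follows from $T_d(q)^2\le T_d(1)T_d(q^2)$ and Lemmas \ref{crude} and \ref{decay}. In particular, $\sum_\bk G(\bk)\le C$.

\medskip\noindent{\it Step 2.}\quad We claim that, in both situations,
\begin{equation}\label{second}
E[V_m^2]\to E[S_x^4(\mu)].
\end{equation}
Fix $k_2,k_3,k_4$. By \eqref{gh}, the integrand in \eqref{Gamma} is bounded in absolute value by
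\[
\big(h(\varphi)h(\varphi\pi_2)h(\varphi\pi_3)h(\varphi\pi_2\pi_3)\big)^{1/2}.
\]
By H\"older's inequality and Lemma \ref{local}(a), we may restrict \eqref{Gamma} to the case where these four maps are tame. This means that $\varphi$ is tame and that its fixed set $I$ consists of fixed points of $\pi=\pi_2\pi_3$. Each such $I$ has probability $(1+o(1))n^{-|I|}$. Applying Lemma \ref{local}(b) and summing over $I$, we get
\[
\Gamma(\bk)\to\iint E_{\pi_2,\pi_3}\Big[\prod_{\ell\ge1}b_\ell^{c_\ell(\pi)}\Big]d\mu(z)\,d\mu(z'),
\]
where $b_1=1+tt'$ and $b_\ell=p_\ell(z)p_\ell(z')$ for $\ell\ge2$.

We may pass to the limit term by term in \eqref{V2}. In situation (I) this follows from $(m)_d/(n)_d\le x^d$, \eqref{GT} and Lemma \ref{crude}. In situation (II) we have $(m)_d/(n)_d=k_1/n$. The terms with $\max(k_2,k_3)>n-K$ then contribute $O(K/n)$, and \eqref{tail} controls the remaining terms with $d\ge K$.

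Finally, we use the cycle index formula
\[
\sum_{k\ge0}y^kE_{\pi\in\Sym_k}\Big[\prod_\ell b_\ell^{c_\ell(\pi)}\Big]=\exp\Big(\sum_{\ell\ge1}\frac{b_\ell y^\ell}{\ell}\Big)
\]
with $y=x$ for the sum over $k_2$ and with $y=x\tau^2$ for the sum over $k_3$. All the series converge absolutely and uniformly on the support of $\mu\otimes\mu$. The limit of \eqref{V2} is thus
\[
\iint\exp\Big(x\gamma b_1+\sum_{\ell\ge1}\frac{x^\ell(1+\tau^{2\ell})}{\ell}\,b_\ell\Big)d\mu\,d\mu .
\]
Since $1+\tau^2+\gamma=\kappa-1$, this equals \eqref{S4}.

\medskip\noindent{\it Step 3.}\quad We next prove that, in both situations,
\begin{equation}\label{Vlaw}
V_m\stackrel{\mathcal L}{\longrightarrow}S_x^2(\mu).
\end{equation}
For $k\ge2$, a \emph{$k$-piece} is a sequence $(i_1,j_1,\dots,i_k,j_k)$ of distinct labels in $[n]$. Its value is
\[
\prod_{s=1}^kX_{i_sj_s}\overline X_{i_sj_{s+1}},\qquad j_{k+1}=j_1 .
\]
A $1$-piece is a pair $(i,j)$ of distinct labels, with value $|X_{ij}|^2-1$. A $0$-piece is a single label $i$, with value $|X_{ii}|^2-1$. In every case the row labels $i_s$ or $i$ must belong to $[m]$.

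Let $\ba=(a_0,a_1,\dots)$ be a finitely supported sequence of nonnegative integers. Consider the lists made of $a_0$ $0$-pieces, followed by $a_1$ $1$-pieces, and so on, in which all the labels are distinct. Such a list involves $d=a_0+\sum_{k\ge1}ka_k$ rows and $2d-a_0$ labels. Define
\[
U_\ba=n^{-d+a_0/2}\prod_{k\ge2}k^{-a_k}\sum_{\text{lists}}\ \prod_{\text{pieces}}(\text{value}),\qquad
\mathcal H_\ba=\prod_{k\ge0}v_k^{a_k/2}H_{a_k}(N_k),
\]
where the $H_j$ are the monic Hermite polynomials. Reversing the pieces shows that $U_\ba$ is real. By Lemma \ref{cycles} in the Appendix, the $U_\ba$ converge jointly in law to the $\mathcal H_\ba$, together with their second moments.

We compute $E[V_mU_\ba]=E[|F|^2U_\ba]$. Fix a list with row set $D$, and expand $F\overline F$ over pairs $(\sigma,\sigma')$. A pair contributes only if it meets the following requirements.
\begin{itemize}
\item Outside $D$, we have $\sigma=\sigma'$.
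\item On the row of a $1$-piece, $\sigma(i)=\sigma'(i)=j$, and on the row of a $0$-piece, $\sigma(i)=\sigma'(i)=i$. Each such row gives the factor $\kappa-1$.
\item On a $k$-piece with $k\ge2$, the pair $(\sigma(i_s),\sigma'(i_s))$ equals $(j_{s+1},j_s)$ or $(j_s,j_{s+1})$. By injectivity the choice is the same for all $s$. The two choices give the factors $1$ and $\tau^{2k}$.
\end{itemize}
Once these choices are made, $\varphi=\sigma|_D$ is a prescribed tame map with $a_0$ fixed points, and $\sigma'=\sigma\pi$. Here $\pi$ fixes those points and has $a_k$ cycles of length $k$ for each $k\ge2$. The sum of $f(\sigma)f(\sigma')/n!$ over these pairs is $g(\varphi,\pi)/(n)_d$. There are $(x^d+o(1))n^{2d-a_0}$ lists, so Lemma \ref{local}(b) gives
\begin{equation}\label{mixed}
E[V_mU_\ba]\to\int\prod_{k\ge0}(v_kp_k)^{a_k}\,d\mu=E[S_x^2(\mu)\mathcal H_\ba].
\end{equation}

From \eqref{second}, \eqref{mixed} and Lemma \ref{cycles}, for any finite family of real coefficients $r_\ba$,
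\[
E\Big[\Big(V_m-\sum r_\ba U_\ba\Big)^2\Big]\to E\Big[\Big(S_x^2(\mu)-\sum r_\ba\mathcal H_\ba\Big)^2\Big].
\]
The right-hand side can be made arbitrarily small, because $S_x^2(\mu)$ is a square integrable function of the variables $\sqrt{v_k}N_k$. Since $\sum r_\ba U_\ba$ converges in law to $\sum r_\ba\mathcal H_\ba$, this proves \eqref{Vlaw}.

\medskip\noindent{\it Step 4.}\quad We show that $F$ converges in law to $S_1(\mu)\eta$ when $f$ is regular and separated. Write $F=\sum_jX_{nj}F_j$, where the $F_j$ depend only on the first $n-1$ rows. Then $V_{n-1}=\sum_j|F_j|^2$. We repeat the expansion of Step 1, with the row $n$ placed in $A_4$ and given the weight one. By \eqref{tail},
\[
E\Big[\sum_j|F_j|^4\Big]\le\sum_\bk\frac{k_4}nG(\bk)\to0 .
\]
Hence $\max_j|F_j|\to0$ in probability. If $\tau<1$, placing the row $n$ in $A_3$ gives
\[
E\Big[\Big|\sum_jF_j^2\Big|^2\Big]\le\sum_{\bk:\ k_3\ge1}\frac{k_3\tau^{2k_3-2}}n\,G(\bk)=O(1/n).
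\]
If $\xi$ is real, then $\sum_jF_j^2=V_{n-1}$. For $\zeta\in\mathbb C$, a second order expansion of the characteristic function of $\xi$ yields
\[
E\big[e^{\mathrm i\,\mathrm{Re}(\zeta F)}\,\big|\,\text{rows }1,\dots,n-1\big]
=\exp\Big(-\frac{|\zeta|^2}4V_{n-1}-\frac14\mathrm{Re}\Big(\zeta^2E[\xi^2]\sum_jF_j^2\Big)\Big)+o(1)
\]
in probability. Both sides are bounded. Taking expectations and using \eqref{Vlaw}, we obtain in the limit the characteristic function of $S_1(\mu)\eta$.

\medskip\noindent{\it Step 5.}\quad Now let $f_n$ be any sequence as in Theorem \ref{general}, and fix $0<\delta<1/3$. Choose a Lipschitz function $w:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/\delta]$ and to $0$ on $[2/\delta,\infty)$. Choose a continuous function $u:[-1,1]\to[0,1]$ equal to $1$ for $|y|\le1-3\delta$ and to $0$ for $|y|\ge1-2\delta$.

Let $u_n$ be the Bernstein polynomial of $u$ of order $l=\lfloor n^{2/5}\rfloor$. That is, $u_n(y)$ is the expected value of $u$ at the average of $l$ independent signs with mean $y$. Then $u_n\to u$ uniformly and, by Hoeffding's inequality,
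\begin{equation}\label{bern}
0\le u_n(y)\le e^{-l\delta^2/2}\qquad\text{for }1-\delta\le|y|\le1 .
\end{equation}
Define
\[
\tilde f_n=w(c_1/\sqrt n)\one_{\{\cyc\le n^{5/9}\}}f_n,\qquad f_n'=u_n(\mathcal K)\tilde f_n,\qquad f_n''=\tilde f_n-f_n' .
\]
By \eqref{fewcyc} and Lemma \ref{calculus}, the class functions $f_n'$ and $f_n''$ have profiles
\[
\mu'_\delta=w^2u(p_2)^2\mu\qquad\text{and}\qquad\mu''_\delta=w^2(1-u(p_2))^2\mu .
\]
Multiplication by a transposition changes $c_1$ by at most two and $\cyc$ by one. Since $u_n$ has degree at most $n^{2/5}$, both sequences are regular. By \eqref{transp}, \eqref{pk} and \eqref{bern}, the sequence $f_n'$ is also separated, with $\varepsilon=\delta/4$. We examine the three terms of
\[
F(f_n)=F(f_n-\tilde f_n)+F(f_n')+F(f_n''),
\]
letting first $n\to\infty$ and then $\delta\to0$.

The second moment of the first term converges to $\int(1-w)^2d\mu$, which tends to zero with $\delta$.

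By Step 4, the second term converges in law to $S_1(\mu_\delta')\eta$. Since $|p_2|<1$ outside $\partial$,
\[
E\big[|S_1^2(\mu)-S_1^2(\mu_\delta')|\big]=\int_{\partial^c}\big(1-w^2u(p_2)^2\big)d\mu\to0\qquad\text{as }\delta\to0 .
\]

For the third term we use situation (I). For every $x<1$, the conditional Jensen inequality and \eqref{Vlaw} give
\[
\limsup_{n\to\infty}E\big[1\wedge|F(f_n'')|^2\big]\le E\big[1\wedge S_x^2(\mu''_\delta)\big]\le\mu_\delta''(\partial^c)+E\Big[1\wedge\int_\partial M_x\,d\mu\Big].
\]
On $\partial$ the variable $\omega$ takes only two values. For each of them, the integral of $M_x$ is a product of two factors. The factor coming from $k=0$ has bounded mean. The other one has the law of $e^{\sqrt sN-s/2}$ with $s=\sum_{k\ge1}v_k$, and $s\to\infty$ as $x\to1$. So the last expectation tends to zero as $x\to1$. Finally, $\mu''_\delta(\partial^c)\to0$ as $\delta\to0$.

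It follows that $F(f_n)$ converges in law to $S_1(\mu)\eta$. This completes the proof of Theorems \ref{general} and \ref{main}.\qed

\begin{proof}[Proof of Corollary \ref{coro}]
In both parts it is enough to consider subsequences that satisfy \eqref{param}. In (a), we have $S>0$ almost surely, so no limit law has an atom, and the claim follows by tightness. In (b), we have $\kappa=\tau=1$, so that $a=0$ and $v=2\sum_{k\ge2}p_k^2/k$. The limit is either zero or has fourth moment $3e^v$. It is therefore standard normal exactly when $p_k=0$ for all $k\ge2$. Since $p_3=\sum_i(\alpha_i^3+\beta_i^3)$, this is equivalent to $\alpha_1=\beta_1=0$.
\end{proof}

\medskip\noindent{\bf Remark 1.} The effect of the corners can be seen by comparing a square diagram with the staircase $(k,k-1,\dots,1)$, for real Gaussian entries. In both cases $\alpha=\beta=0$ and $v=2$. For the square, $\theta=0$ and $S^2=e^{\sqrt2N-1}$ is log-normal. For the staircase, $\theta=\sqrt2$ and $a=2$. Whenever $a>0$,
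\[
E[S^4]=e^v\int_0^\infty\!\!\int_0^\infty e^{a^2tt'-t-t'}\,dt\,dt'=\infty .
\]
So the fourth moment of the normalized staircase immanant diverges, although its law converges. This is why the moment estimates must be applied to a truncated character.

\medskip\noindent{\bf Remark 2.} Let $\mathrm{Ham}(X)=\sum_\sigma\prod_iX_{i\sigma(i)}$, where $\sigma$ runs over the cycles of length $n$. Then $\mathrm{Ham}(X)/\sqrt{(n-1)!}=F(f_n)$, with
\[
f_n=\sqrt n\,\one_{\{\cyc=1\}}=\frac1{\sqrt n}\sum_{r=0}^{n-1}(-1)^r\chi_{(n-r,1^r)} .
\]
For $s\in[0,1]$, let $\omega_s\in\Omega$ be the point with $\alpha_1=s$ and $\beta_1=1-s$, so that $p_k(\omega_s)=s^k-(s-1)^k$. By \eqref{mult} and Proposition \ref{cited}(a), the profile of $f_n$ is the law of $(0,\omega_s)$ with $s$ uniform. Theorem \ref{general} gives
\[
\frac{\mathrm{Ham}(X)}{\sqrt{(n-1)!}}\stackrel{\mathcal L}{\longrightarrow}\Big(\int_0^1M_1(0,\omega_s)\,ds\Big)^{1/2}\eta .
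\]

\section{Appendix}

The following lemma was used in Step 3. It is a variant of the classical limit theorem for generalized $U$-statistics (see \cite[Chapter 11]{Jbook}), and we include its proof for completeness.

\begin{lemma}\label{cycles}
Assume \eqref{hyp} and $m/n\to x\in(0,1]$. Then any finite family of the variables $U_\ba$ converges in law to the corresponding family of the $\mathcal H_\ba$, and $E[U_\ba U_{\ba'}]\to E[\mathcal H_\ba\mathcal H_{\ba'}]$ for all $\ba,\ba'$.
\end{lemma}

\begin{proof}
\emph{Case 1.} Suppose that $\xi$ is bounded. Expand the expectation of a product of several $U_\ba$. Let $\Sigma$ be the total number of labels, counted with multiplicity, so that the normalizing power is $n^{-\Sigma/2}$. A term vanishes unless every matrix position occurring in it belongs to at least two pieces. In that case every label belongs to at least two pieces. The terms in which some label belongs to three pieces have fewer than $\Sigma/2$ distinct labels, and are negligible.

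In the remaining terms every label belongs to exactly two pieces. Since each piece is connected, the pieces are matched in pairs that have the same set of positions. Two pieces from the same factor $U_\ba$ cannot be matched. For $k\ge2$, there are $2k$ pieces with the same positions as a given $k$-piece. The expected product of the two values is $1$ for $k$ of them and $\tau^{2k}$ for the other $k$. A matched pair of $k$-pieces thus contributes
\[
k^{-2}x^k\,k(1+\tau^{2k})=v_k
\]
in the limit. A matched pair of $0$-pieces or of $1$-pieces contributes $x(\kappa-1)$. By Wick's formula, all the joint moments of the $U_\ba$ converge to those of the $\mathcal H_\ba$.

In particular, let $Y_k$ be the variable $U_\ba$ that corresponds to a single $k$-piece. The $Y_k$ converge jointly in law to the Gaussian variables $\sqrt{v_k}N_k$. Write $\mathcal H_\ba$ as a polynomial $P_\ba$ in these variables. The convergence of moments shows that $U_\ba-P_\ba(Y_0,Y_1,\dots)$ tends to zero in $L^2$, which gives the joint convergence in law.

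\medskip\noindent\emph{Case 2.} In general, approximate $\xi$ in $L^4$ by a bounded function $\xi'$ of $\xi$ with mean zero and variance one, and let $U'_\ba$ be the corresponding statistics. In $U_\ba-U_\ba'$, terms with different sets of positions are orthogonal, and each set of positions arises from a bounded number of lists. Hence
\[
\sup_n\|U_\ba-U'_\ba\|_{L^2}\le C\|\xi-\xi'\|_{L^4}.
\]
The parameters $\kappa$ and $\tau$ are continuous in $L^4$, so the lemma follows from Case 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} S. Aaronson and A. Arkhipov. The computational complexity of linear optics. \emph{Theory Comput.} 9 (2013), 143--252.

\bibitem{ALR} M. Aizenman, J. L. Lebowitz and D. Ruelle. Some rigorous results on the Sherrington--Kirkpatrick spin glass model. \emph{Comm. Math. Phys.} 112 (1987), 3--20.

\bibitem{BPZ} Z. Bao, G. Pan and W. Zhou. The logarithmic law of random determinant. \emph{Bernoulli} 21 (2015), 1600--1628.

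\bibitem{Go} N. R. Goodman. The distribution of the determinant of a complex Wishart distributed matrix. \emph{Ann. Math. Statist.} 34 (1963), 178--180.

\bibitem{Gw} W. T. Gowers. Quasirandom groups. \emph{Combin. Probab. Comput.} 17 (2008), 363--387.

\bibitem{Ho} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{HKS} Z. Hunter, M. Kwan and L. Sauermann. Exponential anticoncentration of the permanent. arXiv:2509.22577 (2025).

\bibitem{J94} S. Janson. The numbers of spanning trees, Hamilton cycles and perfect matchings in a random graph. \emph{Combin. Probab. Comput.} 3 (1994), 97--126.

\bibitem{J95} S. Janson. Random regular graphs: asymptotic distributions and contiguity. \emph{Combin. Probab. Comput.} 4 (1995), 369--405.

\bibitem{Jbook} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

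\bibitem{KL} F. Koehler and P. K. Leung. Anticoncentration of the permanent in Ginibre ensembles. arXiv:2607.20329 (2026).

\bibitem{LR} D. E. Littlewood and A. R. Richardson. Group characters and algebra. \emph{Philos. Trans. Roy. Soc. London Ser. A} 233 (1934), 99--141.

\bibitem{NV} H. H. Nguyen and V. Vu. Random matrices: law of the determinant. \emph{Ann. Probab.} 42 (2014), 146--167.

\bibitem{NNP} I. Nourdin, D. Nualart and G. Peccati. Quantitative stable limit theorems on the Wiener space. \emph{Ann. Probab.} 44 (2016), 1--41.

\bibitem{NP} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33 (2005), 177--193.

\bibitem{ON} L. H. Oliveira and M. Novaes. On the immanants of blocks from random matrices in some unitary ensembles. \emph{J. Math. Phys.} 62 (2021).

\bibitem{Ri} I. Rivin. Permanents of matrix ensembles: computation, distribution, and geometry. arXiv:2602.10141 (2026).

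\bibitem{RW} R. W. Robinson and N. C. Wormald. Almost all cubic graphs are Hamiltonian. \emph{Random Structures Algorithms} 3 (1992), 117--125.

\bibitem{Ro} Y. Roichman. Upper bound on the characters of the symmetric groups. \emph{Invent. Math.} 125 (1996), 451--485.

\bibitem{Sa} B. E. Sagan. \emph{The Symmetric Group}, second edition. Springer, 2001.

\bibitem{SX} P. Sarnak and X. Xue. Bounds for multiplicities of automorphic representations. \emph{Duke Math. J.} 64 (1991), 207--227.

\bibitem{TV} T. Tao and V. Vu. On the permanent of random Bernoulli matrices. \emph{Adv. Math.} 220 (2009), 657--669.

\bibitem{VK} A. M. Vershik and S. V. Kerov. Asymptotic theory of characters of the symmetric group. \emph{Funct. Anal. Appl.} 15 (1981), 246--255.

\end{thebibliography}

\end{document}
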